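\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bj}{{\bf j}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact Berry-Esseen rate for incomplete U-statistics\\ with Bernoulli sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known Berry-Esseen bounds for an incomplete U-statistic with Bernoulli sampling treat
small, moderate and large computational budgets separately. We prove one Lindeberg-type bound,
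with an absolute constant, for every sample size $n$, degree $m$, budget $N$ and
square-integrable kernel. Matching lower bounds identify the exact worst-case rate under $q$
moments, for all $q\in[2,3]$, $2\le m\le n/2$ and $N$, when the linear part carries at most half
of the variance of the kernel. For uniformly non-degenerate kernels with three moments, the rate is
$\min(N,n/m)^{-1/2}$ at every budget. With $q$ moments, the rate $\sqrt{m/n}$ is reached
precisely when $N$ is at least of order $(n/m)^{3/q}$. The main new tool is an inequality for
truncated moments of H\'ajek projections whose constant does not depend on the degree.
\end{abstract}

\section{Introduction}

Let $\cX=(X_1,\dots,X_n)$ be independent and identically distributed observations in a measurable
space, and let $2\le m\le n$. Write $I_{n,m}$ for the family of the $M\equiv\binom nm$ subsets of
$[n]$ of size $m$. For a symmetric kernel $w$ in $m$ arguments, let $w_\bj$ be its value at
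$(X_i)_{i\in\bj}$, and let $U[w]\equiv M^{-1}\sum_{\bj\in I_{n,m}}w_\bj$ be its complete
U-statistic \cite{H48}. Incomplete U-statistics \cite{Blom} save computation by using only some of
these terms. Given a real symmetric kernel $h$ and an integer \emph{budget} $1\le N\le M$, the version with
Bernoulli sampling is
\[
U'_{n,N}\equiv\frac1{\hat N}\sum_{\bj\in I_{n,m}}Z_\bj h_\bj,\qquad
\hat N\equiv\sum_{\bj\in I_{n,m}}Z_\bj .
\]
The $Z_\bj$ are Bernoulli variables of mean $p\equiv N/M$, independent of each other and of $\cX$.
We set $U'_{n,N}=0$ if $\hat N=0$.

We assume throughout that $\E h=0$ and $0<\sigma_h^2\equiv\E h^2<\infty$. Put
$g(x)\equiv\E h(x,X_2,\dots,X_m)$, $\sigma_g^2\equiv\E g^2$ and
\[
\tau^2\equiv\frac{m^2\sigma_g^2}{n}+\frac{\sigma_h^2}{N}.
\]
The rank $d$ of $h$ is the order of its first non-zero Hoeffding component. For a fixed kernel,
Janson \cite{J84} proved asymptotic normality in three regimes: $N\gg n$ with $\sigma_g>0$,
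$N\ll n^d$, and $N\asymp n$. In applications to subsampled ensembles \cite{MH}, $m$ is the size of
a subsample and grows with $n$, so the dependence of the error on $m$ matters too.

The first Berry-Esseen (B-E) bounds in this setting include those of Chen and Kato \cite{CK}, for
vector-valued kernels, and of Peng, Coleman and Mentch \cite{PCM}. The work closest to ours is that
of Leung \cite{L26}, who proved one bound for each regime, with absolute constants. His bound for
$N\asymp n$ concerns $U'_{n,N}/\tau$ and has the order $n^{-1/2}$ under three moments. Nikoo, Zhang and Leung
\cite{NZL} have since improved the dependence on $m$ in his bound for $N\ll n^d$. These results lose
accuracy between the regimes. For a fixed non-degenerate kernel they give only $n^{-1/4}$ at
$N=n^{3/2}$ under three moments, and only $n^{-1/3}$ at $N=n^{5/3}$ under four. Also, the
third-moment bound for $N\asymp n$ contains a term of order at least $m^2/\sqrt n$.

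In neighbouring settings, Shao, Xia and Zhang \cite{SXZ} give Edgeworth expansions for Studentized
incomplete U-statistics of fixed degree, and Miglioli and Awan \cite{MA} treat deterministic designs.
For symmetric statistics of fixed order, Bentkus, Jing and Zhou \cite{BJZ} bounded the error of an adjusted normal
approximation in terms of the variance of the remainder, up to a logarithm that was
recently removed in \cite{JLWZ}. The constants in these two papers depend on the order.

Here we prove a single bound for all $(n,m,N)$ under two moments, and show that its rate is optimal.
The proof uses (i) conditioning on the data, as in \cite{CK,L26}; (ii) damping of the
characteristic function by a block of observations, as in \cite{vZ,BJZ}; and (iii) a new inequality
for H\'ajek projections, Lemma~\ref{lem:proj}, which makes (ii) work uniformly in $m$. The test
function in the proof of (iii) is a censored variable in the sense of \cite{LSZ}.

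Section~\ref{sec:comp} describes the components of the statistic and Section~\ref{sec:main} states
the results. The upper bounds are proved in Sections~\ref{sec:small} and~\ref{sec:large}, and the
lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:disc} records what is left open.

For a real random variable $Y$ we write $\cD(Y)\equiv\sup_z|P(Y\le z)-\Phi(z)|$, where $\Phi$ is the
standard normal distribution function and $\phi=\Phi'$. Omitted arguments of a kernel are
$X_1,X_2,\dots$, and $\|\cdot\|_q$ is the $L_q$-norm. The letters $G,G',G_1,G_2,\dots$ denote
independent standard normal variables. The constants $c,C>0$, and those implied by $\lesssim$,
$\gtrsim$, $\asymp$ and $O(\cdot)$, are absolute. For complex $x$, let
\[
\psi_1(x)\equiv|x|\wedge|x|^2,\qquad\psi_2(x)\equiv|x|^2\wedge|x|^3 .
\]

\subsection{Removing the random normalizer}

On the event $\hat N>0$, whose complement has probability at most $e^{-N}$,
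\begin{equation}\label{eq:ratio}
U'_{n,N}\le x\quad\Longleftrightarrow\quad\sum_\bj Z_\bj(h_\bj-x)\le0 .
\end{equation}
This standard device for ratios removes $\hat N$, at the price of a kernel that is not centered.

\subsection{Kernels with extra randomness}

Random forests lead to \emph{random kernels} $h_\bj=h((X_i)_{i\in\bj};\omega_\bj)$ \cite{MH,PCM}. We
take the $\omega_\bj$ to be uniform on $[0,1)$, and independent of each other and of everything else.
The definitions of $g$ and $\sigma_h$ then include an integration over $\omega$. The next lemma is proved in
Appendix~\ref{app:derand}.

\begin{lemma}[Removing the extra randomness]\label{lem:derand}
For a random kernel, $\cD(U'_{n,N}/\tau)$ is at most the supremum of the same quantity over ordinary
kernels, on arbitrary sample spaces, that have the same laws of $h$ and of $g$.
\end{lemma}

Thus upper bounds that involve only these two laws extend to random kernels, and random kernels may
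be used to prove lower bounds for ordinary ones.

\section{The three components of $U'_{n,N}$}\label{sec:comp}

Set
\[
K\equiv n/m,\qquad N_*\equiv N\wedge K .
\]
Let $w$ be a complex, symmetric, square-integrable kernel and $w_1(x)\equiv\E w(x,X_2,\dots,X_m)$.
The Hoeffding decomposition reads
\begin{equation}\label{eq:hoeff}
U[w]=\E w+\sum_{i=1}^n\frac{w_1(X_i)-\E w}{K}+\sum_{A\subset[n],\ 2\le|A|\le m}\Delta_A ,
\end{equation}
where $\Delta_A$ depends on $(X_i)_{i\in A}$ and is centered in each of these variables. Let $e_s$ be
the variance of the part of $w(X_1,\dots,X_m)$ of order $s$, so that $e_1=m\var w_1$ and
$\sum_se_s=\var w$. The part of $U[w]$ of order $s$ has variance $B_se_s$, where
\begin{equation}\label{eq:B}
M^{-1}\le B_s\equiv\binom ms\Big/\binom ns\le K^{-s};
\end{equation}
see \cite{PCM,NZL}. In particular $M\ge K^m$. A set $I\subset[n]$ meets at most a fraction $s|I|/n$ of
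the sets of size $s$. Hence, for $K\ge2$ and $s\ge2$,
\begin{equation}\label{eq:block}
\sum_{A\cap I\ne\emptyset,\ |A|\ge s}\|\Delta_A\|_2^2\le\frac{|I|}{n}\,sK^{-s}\|w\|_2^2 .
\end{equation}
Also, $U[w]$ is an average of means of $\lfloor K\rfloor$ independent copies of $w$ \cite{H63}. By Jensen's
inequality and the von Bahr--Esseen inequality \cite{vBE}, for real $w$,
\begin{equation}\label{eq:vbe}
\E|U[w]-\E w|^{3/2}\lesssim K^{-1/2}\E|w|^{3/2}.
\end{equation}

With $R_n\equiv U[h]-K^{-1}\sum_ig(X_i)$, we have the orthogonal decomposition
\[
\frac{\hat N}{N}U'_{n,N}=\frac1K\sum_{i=1}^ng(X_i)+R_n+\frac1N\sum_\bj(Z_\bj-p)h_\bj .
\]
Its three parts are measured by
\begin{equation}\label{eq:uvr}
u\equiv\frac{m^2\sigma_g^2}{n\tau^2},\qquad
r\equiv\frac{\sigma_h}{K\tau}=\Big(\frac{n\sigma_g^2}{\sigma_h^2}+\frac{K^2}{N}\Big)^{-1/2},\qquad
v\equiv\frac{\sigma_h^2}{N\tau^2}=1-u .
\end{equation}
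In units of $\tau^2$, the linear part has variance $u$, the degenerate part has variance at most
$r^2$, and the sampling noise has variance $(1-p)v$.

Two cases will arise. When $v$ is not small, the sampling noise is conditionally close to normal and
smooths the other two parts. When $v$ is small, the noise is a conditionally centered perturbation,
and one expects it to cost at most $v$ rather than $\sqrt v$. The difficulty is to prove this
uniformly in $m$.

\section{The main results}\label{sec:main}

\begin{theorem}[Berry-Esseen theorem for $U'_{n,N}$, all budgets]\label{thm:main}
For all $2\le m\le n$ and $1\le N\le\binom nm$,
\begin{equation}\label{eq:main}
\cD\Big(\frac{U'_{n,N}}{\tau}\Big)\le C\bigg\{n\,\E\psi_2\Big(\frac{g}{K\tau}\Big)
+N_*\,\E\psi_2\Big(\frac{h}{\tau\sqrt{NN_*}}\Big)+ur+\frac{\E R_n^2}{\tau^2}\bigg\}.
\end{equation}
The last term is at most $r^2$. If $m=2$, it may be replaced by $r^3$.
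\end{theorem}

The terms have the following meaning.
\begin{itemize}
\item The first is the Lindeberg term of the linear part. It is at most
$u^{3/2}\E|g|^3/(\sigma_g^3\sqrt n)$.
\item The second covers both the non-normality of the sampling noise and the randomness of its
conditional variance. It is at most $v^{q/2}N_*^{1-q/2}\,\E|h|^q/\sigma_h^q$ for each $q\in[2,3]$.
\item The last two come from $R_n$ and from the interactions with the linear part. The
first power of $r$ appears only with the weight $u$.
\end{itemize}

To state the lower bound, let $\mathcal H(m,\rho,q)$ consist of all laws of $X_1$ and kernels of
degree $m$ with
\[
\E h=0,\qquad\sigma_h=1,\qquad m\sigma_g^2=\rho,\qquad\|h\|_q\le5,\qquad\|g\|_3\le5\sigma_g .
\]
On this class $\tau^2=\rho/K+1/N$, so $u,v,r$ depend only on $(n,m,N,\rho)$.

\begin{theorem}[The exact rate]\label{thm:rate}
For all $2\le m\le n/2$, $1\le N\le\binom nm$, $0\le\rho\le1/2$ and $2\le q\le3$,
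\[
\sup_{\mathcal H(m,\rho,q)}\cD\Big(\frac{U'_{n,N}}\tau\Big)\asymp
1\wedge\big(v^{q/2}N_*^{1-q/2}+ur+r^{\kappa}\big),\qquad
\kappa\equiv\begin{cases}3&\text{if }m=2,\\2&\text{if }m\ge3.\end{cases}
\]
\end{theorem}

We read off three special cases.
\begin{itemize}
\item For $\rho=1/2$ and $q=3$, the rate is $\min(N,n/m)^{-1/2}$ at every budget.
\item For $\rho=1/2$ and $N\ge K$, the rate is $K^{-1/2}+KN^{-q/2}$. It has the order $\sqrt{m/n}$ if and
only if $N\gtrsim(n/m)^{3/q}$. A larger budget therefore makes up for missing moments.
\item For fixed $q>2$, asymptotic normality holds uniformly over the class if and only if
$N_*\to\infty$ and $r\to0$.
\end{itemize}

The next two results cover the three regimes of \cite{L26}, with the normalizations used there.

\begin{corollary}[Non-degenerate kernels]\label{cor}
Let $\sigma_g>0$. For every budget $N$ and every $q\in[2,3]$,
\begin{align}
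\cD\Big(\frac{U'_{n,N}}\tau\Big)&\lesssim\frac{\E|g|^3}{\sigma_g^3\sqrt n}+\frac{\sigma_h}{\sigma_g\sqrt n}
+\frac{v^{q/2}\,\E|h|^q}{\sigma_h^q\,N_*^{q/2-1}},\label{eq:cor1}\\
\cD\Big(\frac{\sqrt n\,U'_{n,N}}{m\sigma_g}\Big)&\lesssim\frac{\E|g|^3}{\sigma_g^3\sqrt n}
+\frac{\sigma_h}{\sigma_g\sqrt n}+\frac{n\sigma_h^2}{Nm^2\sigma_g^2}.\label{eq:cor2}
\end{align}
\end{corollary}

Indeed, \eqref{eq:cor1} follows from \eqref{eq:main} because $r\le\sigma_h/(\sigma_g\sqrt n)$ and we may assume
$r\le1$. For \eqref{eq:cor2}, take $q=2$ and apply, with $s^2=1/u$, the elementary bound
\begin{equation}\label{eq:scale}
\sup_z|\Phi(z/s)-\Phi(z)|\lesssim|s^2-1|\qquad(s>0).
\end{equation}

Suppose that the standardized third moments and $\sigma_h^2/(m\sigma_g^2)$ are bounded. Then
\eqref{eq:cor1} has the order $N^{-1/2}+\sqrt{m/n}$. The third-moment bound in \cite[Theorem 3.3]{L26}
contains in addition a term of order at least $m^2\sqrt N/n$. For $N\asymp n$, the admissible range of degrees thus grows
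from $m=o(n^{1/4})$ to $m=o(n)$. In \eqref{eq:cor2}, the budget enters through $n/(Nm)$, in place of
$\sqrt{n(1-p)/N}$ in \cite[Theorem 3.1]{L26}.

\begin{theorem}[Berry-Esseen theorem for $U'_{n,N}$, ``$N\ll n^d$'']\label{thm:frugal}
For all $2\le m\le n$ and $1\le N\le\binom nm$,
\begin{equation}\label{eq:frugal}
\cD\Big(\frac{\sqrt N\,U'_{n,N}}{\sigma_h}\Big)\lesssim N\,\E\psi_2\Big(\frac{h}{\sigma_h\sqrt N}\Big)
+\E\psi_1\Big(\frac{U[h^2]}{\sigma_h^2}-1\Big)+\frac{N\var U[h]}{\sigma_h^2}.
\end{equation}
In particular, by \eqref{eq:B} and \eqref{eq:vbe}, for a kernel of rank $d$ the left side is at most
\[
C\bigg\{\frac{\E|h|^3}{\sigma_h^3\sqrt N}
+\min\Big(\sqrt{\frac mn}\,\frac{\E|h|^3}{\sigma_h^3},\ \frac{m\var(h^2)}{n\sigma_h^4}\Big)+NB_d\bigg\}.
\]
\end{theorem}

The bound of \cite[Corollary 1]{NZL}, which sharpens \cite[Theorem 3.2]{L26}, contains the square
roots of both $m\var(h^2)/(n\sigma_h^4)$ and $NB_d$.

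\subsection{Preparation for the proofs}\label{sec:prep}

In view of \eqref{eq:ratio}, we work with a real symmetric kernel $k$ whose mean $\theta$ need not vanish.
Define
\[
\xi_i\equiv\frac{k_1(X_i)-\theta}K,\qquad L\equiv\sum_{i=1}^n\xi_i,\qquad R\equiv U[k]-\theta-L,\qquad
S\equiv\frac1N\sum_\bj(Z_\bj-p)k_\bj ,
\]
\[
F\equiv\frac1N\sum_\bj Z_\bj k_\bj-\theta=L+R+S,\qquad a\equiv\frac{k(X_1,\dots,X_m)}{\sqrt N}.
\]
Until the end of Section~\ref{sec:large}, we write
\[
u\equiv n\E\xi_1^2,\quad v\equiv\E a^2,\quad r\equiv\frac{\|k\|_2}K,\quad
\beta\equiv n\E\psi_2(\xi_1),\quad\gamma\equiv N_*\E\psi_2\Big(\frac a{\sqrt{N_*}}\Big).
\]
This agrees with \eqref{eq:uvr} when $k=h/\tau$. Finally, let
\[
\delta\equiv\beta+\gamma+ur+\theta^2/N+\mathfrak r ,
\]
where $\mathfrak r=\E R^2$. When $m=2$, we also allow the choice $\mathfrak r=r^3$.

\begin{proposition}[B-E bound for $F$]\label{prop}
If $u+v=1$, then $\cD(F)\lesssim\delta$.
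\end{proposition}

In proving this we may assume that $\delta\le\delta_0$, a small absolute constant. We use freely that
\begin{gather*}
\psi_j(x+y)\lesssim\psi_j(x)+\psi_j(y),\qquad\psi_1(x^2)\le\psi_2(x),\qquad
\psi_2(tx)\le(t^2+|t|^3)\psi_2(x),\\
|x|^2(1\wedge|y|)\le\psi_2(x)+\psi_2(y),\qquad|x|(1\wedge|y|)\le\psi_1(x)+|y|^2 .
\end{gather*}
The function $x\mapsto x\E\psi_2(a/\sqrt x)=\E[a^2(1\wedge|a|/\sqrt x)]$ is non-increasing. Therefore
\begin{equation}\label{eq:gamma}
N\E\psi_2(a/\sqrt N)\le\gamma,\qquad K\E\psi_2(a/\sqrt K)\le\gamma .
\end{equation}
Restricting the expectation to $\{a^2\ge v/2\}$ gives $\gamma\gtrsim v^{3/2}/\sqrt{N_*}$. In the same way,
$\beta\gtrsim u^{3/2}/\sqrt n$. Next, $u=e_1/K\le Kr^2=Nv/K$. So $u>v$ forces $N_*=K$, and we obtain
\begin{equation}\label{eq:floor}
ur\ge u^{3/2}K^{-1/2},\qquad\delta\gtrsim N_*^{-1/2}.
\end{equation}
In particular we may assume $K\ge2$. Since $pv=\E k^2/M$, \eqref{eq:B} gives
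\begin{equation}\label{eq:pv}
\E R^2\le r^2,\qquad pv\le r^2,\qquad pv\le\theta^2/N+u/K+\E R^2 .
\end{equation}

We also need to control the interaction of $a^2$ with
\[
\Xi\equiv\sum_{i\le m}\xi_i\qquad\text{and}\qquad
\Xi_t\equiv\sum_{i\le m}\big(e^{\ii t\xi_i}-\E e^{\ii t\xi_i}\big),\quad t>0 .
\]
For independent centered $Y_i$, truncation at $1$ and Rosenthal's inequality \cite{R} give
$\E\psi_2(\sum Y_i)\lesssim\sum\E\psi_2(Y_i)+(\sum\E|Y_i|^2)^{3/2}$. By \eqref{eq:floor}, this yields
$K\E\psi_2(\Xi)\lesssim\beta+ur$ and $K\E\psi_2(\Xi_t)\lesssim(t^2+t^3)(\beta+ur)$. For any random variable $Y$,
dependent on $a$ or not, \eqref{eq:gamma} gives $\E[a^2(1\wedge|Y|)]\le\gamma+K\E\psi_2(Y)$. Hence
\begin{equation}\label{eq:cross}
\E[(a^2+v)(1\wedge|\Xi|)]\lesssim\delta,\qquad\E[a^2(1\wedge|\Xi_t|)]\lesssim(1+t^3)\delta .
\end{equation}

Lastly, we record two lemmas. The first is \cite[Theorem 2.1]{CS}. The second is proved in
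Appendix~\ref{app:tech}.

\begin{lemma}[B-E bound for nonlinear statistics]\label{lem:CS}
Let $Y_1,\dots,Y_s$ be independent. Let $\zeta_i$ be a centered function of $Y_i$, with $\sum\E\zeta_i^2=1$.
Let $\Theta$ be a function of all the $Y_j$, and $\Theta^{(i)}$ a function of $(Y_j)_{j\ne i}$. Then
\[
\cD\Big(\sum_i\zeta_i+\Theta\Big)\le6.1\sum_i\E\psi_2(\zeta_i)+\E\Big|\Theta\sum_i\zeta_i\Big|
+\sum_i\E|\zeta_i(\Theta-\Theta^{(i)})|.
\]
\end{lemma}

\begin{lemma}[Truncated moments of a H\'ajek projection]\label{lem:proj}
If $w$ is a complex symmetric kernel with $\|w\|_2\le K/2$, then
\[
n\,\E\psi_1\Big(\frac{w_1(X_1)-\E w}K\Big)\le16K\,\E\psi_1\Big(\frac wK\Big).
\]
\end{lemma}

A convexity argument would give the factor $n$ on the right. The lemma replaces it by $K=n/m$.

\section{Proof of Proposition~\ref{prop}, the case of ``small $v$''}\label{sec:small}

In this section $v<v_0$, where $v_0\le1/4$ is an absolute constant to be chosen. Then $u\ge3/4$ and
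$r\le2\delta$, so $pv\lesssim\delta$ by \eqref{eq:pv}.

Suppose first that $p>1/4$. Then $N\ge K^m/4\ge2^{m-4}K^2$, so $mv=mK^2r^2/N\le8r^2$. Apply
Lemma~\ref{lem:CS} with $\zeta_i=\xi_i/\sqrt u$ and $\Theta=(R+S)/\sqrt u$, treating the $Z_\bj$ as further
variables with $\zeta=0$. Obtain $\Theta^{(i)}$ by deleting the Hoeffding components of $R$ and the
summands of $S$ that involve $X_i$. By \eqref{eq:block}, $\|\Theta\|_2\lesssim r$ and
$\|\Theta-\Theta^{(i)}\|_2^2\lesssim(r^2+mv)/n\lesssim r^2/n$. Thus $\cD(F/\sqrt u)\lesssim\beta+r$, and
\eqref{eq:scale} gives $\cD(F)\lesssim\delta$.

From now on $p\le1/4$. Let $\chi(t)\equiv\E e^{\ii tF}$ and $T\equiv c_0/\delta$, with $c_0$ small. By
\eqref{eq:floor} we may assume $T^2\le K$. Esseen's smoothing inequality \cite[Ch.~XVI.3]{Fe} gives
\begin{equation}\label{eq:esseen}
\cD(F)\lesssim\frac1T+\int_0^T|\chi(t)-e^{-t^2/2}|\,\frac{dt}t .
\end{equation}
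Fix $0<t\le T$. The constants in the estimates of the integrand do not depend on $v_0,c_0,\delta_0$,
provided that these are small enough.

\subsection{Integrating out the samplers}

Let $\ell(x)\equiv\log(1+p(e^{\ii x}-1))-\ii px$, with the principal logarithm. Then $\Re\ell\le0$,
$\ell(0)=\ell'(0)=0$ and $\ell''(0)=-p(1-p)$. Since $p\le1/4$, the first three derivatives of $\ell$ are $O(p)$.
So
\[
|\ell(x)|\lesssim p\,\psi_1(x),\qquad|\ell(x)+p(1-p)x^2/2|\lesssim p\,\psi_2(x).
\]
Define the kernel $w\equiv M\ell(tk/N)$ and its mean $\mu\equiv\E w$. Then $\E[e^{\ii tS}\mid\cX]=e^{U[w]}$, and
\begin{equation}\label{eq:w}
\Re w\le0,\qquad|w|\lesssim t|k|\wedge t^2a^2,\qquad\|w\|_2\lesssim trK,\qquad
|\mu+vt^2/2|\lesssim(t^2+t^3)\delta .
\end{equation}
The last bound uses \eqref{eq:gamma} and $pv\lesssim\delta$. We now have $\chi(t)=\E e^Y$, where
$Y\equiv U[\ii t(k-\theta)+w]$ and $\Re Y\le0$. By \eqref{eq:hoeff},
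\[
Y=\mu+\sum_{i=1}^ny_i+\sum_{|A|\ge2}\Delta_A,\qquad y_i\equiv\ii t\xi_i+\eta_i,\qquad
\eta_i\equiv\frac{w_1(X_i)-\mu}K .
\]
For small $c_0$ we have $\|w\|_2\le K/2$ and $\Re\eta_i\le|\mu|/K\le1$. Lemma~\ref{lem:proj},
\eqref{eq:w} and \eqref{eq:gamma} give
\begin{equation}\label{eq:Gamma}
\Gamma\equiv n\E\psi_1(\eta_1)\lesssim K\E\psi_1(t^2a^2/K)\lesssim\min\{t^2v,\ (t^2+t^3)\delta\}.
\end{equation}

\subsection{Estimates for one observation}

If $\Re x\le4$, then $|e^x-1-x|\lesssim\psi_1(x)$ and $|e^x-1|\lesssim1\wedge|x|$. As $\E\eta_1=0$,
\eqref{eq:Gamma} gives
\begin{equation}\label{eq:one}
\E|e^{y_1}|^4\le1+Cvt^2/n,\qquad\E|e^{y_1}-1|^2\lesssim t^2/n .
\end{equation}
Put $\varphi\equiv\E e^{y_1}$ and write
\[
\varphi=\E e^{\ii t\xi_1}+\E[e^{\ii t\xi_1}(e^{\eta_1}-1-\eta_1)]+\E[(e^{\ii t\xi_1}-1)\eta_1].
\]
The first term is $1-ut^2/(2n)+O((t^2+t^3)\beta/n)$, and the second is $O(\Gamma/n)$. We bound the
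third in two ways. Splitting at $|\eta_1|=1$ and using the Cauchy--Schwarz inequality,
\[
n|\E[(e^{\ii t\xi_1}-1)\eta_1]|\le2\Gamma+t\sqrt\Gamma\lesssim t^2\sqrt v .
\]
On the other hand, $n\E[(e^{\ii t\xi_1}-1)\eta_1]=\E[w\,\Xi_t]$ by symmetry. Lemma~\ref{lem:over} gives
$\|(|\Xi_t|-3)_+\|_2\le t^2/K$. So, by \eqref{eq:cross} and \eqref{eq:w},
\[
|\E[w\,\Xi_t]|\le3\E[|w|(1\wedge|\Xi_t|)]+\|w\|_2\,t^2/K\lesssim(t^2+t^5)\delta .
\]
Altogether,
\[
n\Big|\varphi-1+\frac{ut^2}{2n}\Big|\lesssim\min\big\{t^2(\sqrt{v_0}+c_0+\delta_0),\ (t^2+t^5)\delta\big\}.
\]
Since $u\ge3/4$ and $t^2\le n$, the first bound gives, for small $v_0,c_0,\delta_0$,
\begin{equation}\label{eq:damp}
|\varphi|\le e^{-t^2/(4n)}.
\end{equation}
The second bound and $1/n\lesssim\delta$ give $n|\varphi-e^{-ut^2/(2n)}|\lesssim(t^2+t^5)\delta$. Together with
\eqref{eq:damp}, \eqref{eq:w} and $u+v=1$, this yields
\begin{equation}\label{eq:product}
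|e^\mu\varphi^n-e^{-t^2/2}|\lesssim\delta(t^2+t^5)e^{-t^2/8}.
\end{equation}

\subsection{Expanding in a block of observations}

For a non-empty $I\subset[n]$, let
\[
x\equiv\frac{t^2|I|}n,\qquad Y_0\equiv\E[Y\mid(X_i)_{i\notin I}],\qquad
\Pi\equiv\exp\Big(Y_0+\sum_{i\in I}y_i\Big),\qquad\Delta\equiv\sum_{A\cap I\ne\emptyset}\Delta_A .
\]
Then $e^Y=\Pi e^\Delta$ and $\Re Y_0\le0$. By \eqref{eq:one}, \eqref{eq:damp}, \eqref{eq:block} and
\eqref{eq:w},
\begin{equation}\label{eq:Pi}
\|\Pi\|_4\le e^{Cvx},\qquad|\E\Pi|\le e^{-x/4},\qquad\|\Delta\|_2\lesssim r\sqrt x .
\end{equation}
If $|\Delta|\le1$, then $|e^Y-\Pi(1+\Delta)|=|e^Y|\,|1-e^{-\Delta}(1+\Delta)|\lesssim|\Delta|^2$. If
$|\Delta|>1$, the same quantity is at most $1+2|\Pi\Delta|$. H\"older's inequality with exponents $4$ and
$4/3$ therefore gives
\begin{equation}\label{eq:taylor}
|\chi(t)-\E\Pi-\E[\Pi\Delta]|\lesssim\|\Delta\|_2^2+\|\Pi\|_4\|\Delta\|_2^{3/2}
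\lesssim\delta^2x+e^{Cvx}\delta^{3/2}x^{3/4}.
\end{equation}

To bound $\E[\Pi\Delta]$, let $\Delta^J\equiv\sum_{A\cap I=J}\Delta_A$ for $\emptyset\ne J\subset I$. This
variable does not depend on $(X_i)_{i\in I\setminus J}$, and it is centered in each $X_i$ with $i\in J$. So, for $|J|=s$,
\[
\E[\Pi\Delta^J]=\varphi^{|I|-s}\,\E\Big[e^{Y_0}\Delta^J\prod_{i\in J}(e^{y_i}-1)\Big],\qquad
|\E[\Pi\Delta^J]|\le e^{-x/4}\Big(\frac{Ct^2}n\Big)^{s/2}\|\Delta^J\|_2 ,
\]
by \eqref{eq:one}, \eqref{eq:damp} and $t^2\le n$. There are at most $|I|^s/s!$ such sets, and
\eqref{eq:block} gives $\sum_{|J|=s}\|\Delta^J\|_2^2\lesssim r^2x\,sK^{-(s-2)_+}$. By the Cauchy--Schwarz
inequality and $x\le t^2\le K$,
\begin{equation}\label{eq:first}
|\E[\Pi\Delta]|\lesssim re^{-x/4}\sum_{s\ge1}\Big(\frac{s\,C^sx^{s+1}}{s!\,K^{(s-2)_+}}\Big)^{1/2}
\lesssim\delta(x+x^{3/2})e^{-x/4}.
\end{equation}

\subsection{Wrapping up}

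Let $\Lambda\equiv8\log(1/\delta)$. We will have $x\le\Lambda+1$. So, if $v_0$ is small, the right side of
\eqref{eq:taylor} is $O(\delta^{5/4}x^{3/4})$.

If $t^2\le\Lambda$, take $I=[n]$. Then $x=t^2$ and $\E\Pi=e^\mu\varphi^n$. By \eqref{eq:product},
\eqref{eq:taylor} and \eqref{eq:first},
\[
|\chi(t)-e^{-t^2/2}|\lesssim\delta(t^2+t^5)e^{-t^2/8}+\delta^{5/4}t^{3/2}.
\]
If $t^2>\Lambda$, take $|I|=\lceil n\Lambda/t^2\rceil$, so that $\Lambda\le x\le\Lambda+1$. By
\eqref{eq:Pi}--\eqref{eq:first},
\[
|\chi(t)|+e^{-t^2/2}\lesssim\delta^2+\delta^{5/4}\Lambda^{3/4}.
\]
The integral in \eqref{eq:esseen} is thus $O(\delta+\delta^{5/4}\Lambda^{7/4})=O(\delta)$. We now fix $v_0$ and
$c_0$, and this case is proved.

\section{The case of ``large $v$'', and the proofs of Theorems~\ref{thm:main} and~\ref{thm:frugal}}
\label{sec:large}

Since $v_0$ is now a fixed absolute constant, constants may depend on it. The conditional variance of
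$S$ given $\cX$, and its mean, are
\[
V\equiv(1-p)U[k^2]/N,\qquad\bar v\equiv(1-p)v .
\]
Fix $z\in\mathbb R$. Put $W\equiv L+R$ and $H(x)\equiv\Phi((z-x)/\sqrt{\bar v})$. When $\bar v\gtrsim1$, the
first three derivatives of $H$ are $O(1)$. The next lemma does not need $u+v=1$.

\begin{lemma}[Conditional normal approximation]\label{lem:cond}
If $v_0\le v\le1$ and $p\le1/2$, then
\[
\big|P(F\le z)-\E H(W)-\tfrac12\E[(V-\bar v)H''(W)]\big|\lesssim N\E\psi_2(a/\sqrt N)+\E\psi_1(V-\bar v).
\]
\end{lemma}

\begin{proof}
Suppose that $V\ge\bar v/2$. Given $\cX$, Lemma~\ref{lem:CS} with $\Theta=0$ yields
\[
\Big|P(F\le z\mid\cX)-\Phi\Big(\frac{z-W}{\sqrt V}\Big)\Big|
\lesssim\sum_\bj\E\Big[\psi_2\Big(\frac{(Z_\bj-p)k_\bj}N\Big)\,\Big|\,\cX\Big]\le p\sum_\bj\psi_2(k_\bj/N).
\]
The function $s\mapsto\Phi((z-W)/\sqrt s)$ has two uniformly bounded derivatives on $[\bar v/2,\infty)$. Its
derivative at $\bar v$ is $H''(W)/2$. Therefore
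\[
\big|P(F\le z\mid\cX)-H(W)-\tfrac12(V-\bar v)H''(W)\big|\lesssim p\sum_\bj\psi_2(k_\bj/N)+\psi_1(V-\bar v).
\]
This also holds when $V<\bar v/2$, because then the left side is $O(1)$ and $\psi_1(V-\bar v)\gtrsim1$.
Now take expectations.
\end{proof}

\subsection{Proof of Proposition~\ref{prop} when $v\ge v_0$}

For either choice of $\mathfrak r$, \eqref{eq:pv} lets us assume $p\le1/2$. Split the kernel $a^2$ at the level
$K$. By \eqref{eq:vbe} and \eqref{eq:gamma}, we get $V-\bar v=V'+V''$ with
$\E|V'|^{3/2}+\E|V''|\lesssim\gamma$. With Young's inequality, it follows that
\[
\E\psi_1(V-\bar v)\lesssim\gamma,\qquad\E[|V-\bar v|(1\wedge|R|)]\lesssim\gamma+\E\psi_2(R).
\]
The second bound allows us to replace $H''(W)$ by $H''(L)$ in Lemma~\ref{lem:cond}. By symmetry, and since
$L-\Xi$ is independent of $a$,
\[
\E[(V-\bar v)H''(L)]=(1-p)\,\E\big[(a^2-v)\big(H''(L)-H''(L-\Xi)\big)\big].
\]
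This is $O(\delta)$ by \eqref{eq:cross}. Hence
\begin{equation}\label{eq:smooth}
P(F\le z)=\E H(L+R)+O(\delta+\E\psi_2(R)).
\end{equation}

Let $\E_i$ integrate over $X_i$. The Hoeffding components of $H'(L)$ of order at least two have total
variance at most
\[
\sum_{i<l}\|(1-\E_i)(1-\E_l)H'(L)\|_2^2\lesssim n^2(\E\xi_1^2)^2=u^2 ,
\]
because $H'''$ is bounded. The other components are orthogonal to $R$. This gives the first estimate
below. Lindeberg's replacement argument and $u^{3/2}/\sqrt n\lesssim\beta$ give the second:
\begin{equation}\label{eq:two}
\E[H'(L)R]=O(ur),\qquad\E H(L)=\E H(\sqrt u\,G)+O(\beta).
\end{equation}

\subsubsection{The choice $\mathfrak r=\E R^2$}

By Taylor's theorem, \eqref{eq:smooth} and \eqref{eq:two},
$P(F\le z)=\Phi(z/\sqrt{u+\bar v})+O(\delta)$. Here $u+\bar v=1-pv=1-O(\delta)$ by \eqref{eq:pv} and
\eqref{eq:floor}. We conclude with \eqref{eq:scale}.

\subsubsection{The choice $\mathfrak r=r^3$ for $m=2$}

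Now $r\le1$ and $N=K^2r^2/v\lesssim K^2r^2$. Split $k$ at the level $|k|=\sqrt{NK}$, and write $R=R'+R''$
accordingly. By \eqref{eq:B} and \eqref{eq:gamma},
\[
\E R''^2\le NK^{-2}\E[a^2\one(a^2>K)]\lesssim\gamma .
\]
The variable $R'$ is the U-statistic of a degenerate kernel $\tilde k$ with $|\tilde k|\le4\sqrt{NK}$ and
$\|\tilde k\|_2\le Kr$. In the expansion of $\E R'^4$, a term vanishes unless each of its indices occurs at least
twice. A term with four distinct indices splits into two perfect matchings, so it is at most
$\|\tilde k\|_2^4$. A term with fewer indices is at most $16NK\|\tilde k\|_2^2$. Thus
\[
\E R'^4\lesssim n^{-8}(n^4K^4r^4+n^3NK^3r^2)\lesssim r^4 .
\]
It follows that $\E\psi_2(R)\lesssim r^3+\gamma\lesssim\delta$ and
$\E[R^2(1\wedge|L|)]\lesssim r^2\sqrt u+\gamma\lesssim\delta$, since $2r^2\sqrt u\le r^3+ur$. A second-order Taylor
expansion and \eqref{eq:two} now give
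\[
\E H(L+R)=\E H(\sqrt u\,G)+\tfrac12H''(0)\,\E R^2+O(\delta).
\]
The same expansion holds with $(\sqrt u\,G,\|R\|_2G')$ in place of $(L,R)$. Therefore
$P(F\le z)=\Phi(z/s)+O(\delta)$, where
\[
s^2=u+\bar v+\E R^2=1-(\theta^2+e_1)/M=1-O(\delta).
\]
Here we used $\E R^2=e_2/M$ and $e_1/M\le u/K$. By \eqref{eq:scale}, Proposition~\ref{prop} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Rescale $h$ so that $\tau=1$. Let $\delta_h$ be the value of $\delta$ for $k=h$. It is the expression in braces in
\eqref{eq:main}, or its variant for $m=2$. We may assume $\delta_h\le1$. By monotonicity of distribution
functions and $\Phi(-\delta_h^{-1/2})\le\delta_h$, it suffices to treat $z^2\le1/\delta_h$. For such $z$,
\eqref{eq:floor} gives
\[
z^2/N+|z|/K+e^{-N}\lesssim\delta_h .
\]
Take $k=(h-z)/s$ with $s^2=1+z^2/N$. This kernel has $u+v=1$ and $\theta=-z/s$. In passing from $h$ to $k$, the
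quantities $\beta$, $u$ and $\E R^2$ do not increase, $r$ increases by at most $|z|/K$, and $\gamma$ becomes at
most $C(\gamma+z^2/N)$. So $k$ has $\delta\lesssim\delta_h$. By \eqref{eq:ratio}, Proposition~\ref{prop} and
\eqref{eq:scale},
\[
P(U'_{n,N}\le z)=P(F\le z/s)+O(e^{-N})=\Phi(z)+O(\delta_h).
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:frugal}}

Rescale $h$ so that $\sigma_h^2=N$, and let $\delta'$ be the right side of \eqref{eq:frugal}. Its first term is
$\gtrsim N^{-1/2}$, and $p=\sigma_h^2/M\le\var U[h]\le\delta'$. We may assume $\delta'\le1/2$ and, as before,
$z^2\le1/\delta'$. Then $z^2/N\lesssim\delta'$. The kernel $k=(h-z)/s$ with $s^2=1+z^2/N$ now has $v=1$ and
\[
W=\frac{U[h]}s,\qquad V-\bar v=\frac{1-p}{s^2}\Big(\frac{U[h^2]}N-1-\frac{2zU[h]}N\Big).
\]
Thus $\E W^2$ and both error terms in Lemma~\ref{lem:cond} are $O(\delta')$. Apply that lemma at the point $z/s$. As
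$W$ and $V-\bar v$ are centered,
\[
\E H(W)=H(0)+O(\delta'),\qquad|\E[(V-\bar v)H''(W)]|\lesssim\E[|V-\bar v|(1\wedge|W|)]\lesssim\delta' .
\]
Finally $H(0)=\Phi(z/(s\sqrt{1-p}))=\Phi(z)+O(\delta')$, and \eqref{eq:ratio} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:rate}, the exact rate}\label{sec:lower}

We return to the notation \eqref{eq:uvr}. The upper bound follows from Theorem~\ref{thm:main} and
$u^{3/2}/\sqrt n\le ur$. Let $D$ be the supremum in the theorem. We bound it from below with three examples,
each of which may use the bounds given by the earlier ones. By Lemma~\ref{lem:derand}, random kernels are
allowed. Note that $1/N\le\tau^2\le2$ and $(N\tau)^{-2}=v/N$.

\subsection{A kernel with values $\pm1$}

Let $X_i=G_i$. Let $h$ be a random sign with conditional mean $b\operatorname{sgn}(G_1+\dots+G_m)$, where
$b\in[0,1]$. Then $g(x)=b(2\Phi(x/\sqrt{m-1})-1)$, and
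\[
\sigma_g\ge\E[G_1g(G_1)]=b\sqrt{\frac2{\pi m}},\qquad|g(x)|\le b\sqrt{\frac2{\pi(m-1)}}\,|x| .
\]
Since $2/\pi>1/2$, some $b$ gives $m\sigma_g^2=\rho$, and all the conditions of the class then hold.

For $A\ge2$, the event $0<U'_{n,N}<1/(AN)$ forces $\hat N>AN$. By Chebyshev's inequality, its probability is
at most $1/((A-1)^2N)$. The normal approximation assigns it at least $\phi(1)/(AN\tau)$. Taking $A$ to be a
large absolute constant, we get
\begin{equation}\label{eq:lattice}
\frac1N\lesssim\frac1{N\tau}\lesssim D .
\end{equation}

This allows us to discard the normalizer. For any ordinary or random kernel that meets the conditions of the class, put
\[
F\equiv\frac1{N\tau}\sum_\bj Z_\bj h_\bj,\qquad\chi(t)\equiv\E e^{\ii tF},\qquad\nu\equiv\hat N/N .
\]
Fix a smooth probability density $\varrho$ supported in $[1/2,1]$. Let $f(x)\equiv\int e^{\ii tx}\varrho(t)\,dt$ and
$f_1(x)\equiv xf'(x)$, which are Schwartz functions. Then
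\[
f(U'_{n,N}/\tau)=f(F)-(\nu-1)f_1(F)+O((\nu-1)^2).
\]
This is Taylor's theorem for $\nu\mapsto f(F/\nu)$ when $\nu\ge1/2$, and it is trivial otherwise. We have
$\E(\nu-1)^2\le1/N$ and
\[
|\E[(\nu-1)f_1(F)]|=\frac1N\bigg|\sum_\bj\E\Big[(Z_\bj-p)\Big(f_1(F)-f_1\Big(F-\frac{Z_\bj h_\bj}{N\tau}\Big)\Big)\Big]\bigg|
\lesssim\frac1{N\tau}.
\]
Also $|\E f(U'_{n,N}/\tau)-\E f(G)|\le D\int|f'|$. With \eqref{eq:lattice}, we conclude that
\begin{equation}\label{eq:transfer}
\Big|\int\big(\chi(t)-e^{-t^2/2}\big)\varrho(t)\,dt\Big|\lesssim D .
\end{equation}
From here on, $t\in[1/2,1]$.

\subsection{Rare observations that inflate the variance}

Let $\lambda_0\equiv v^{q/2}N_*^{1-q/2}\le v$. We show that
\begin{equation}\label{eq:spike}
\lambda_0\lesssim D .
\end{equation}
Take $\lambda\in\{0,\lambda_0/2\}$ and $X_i=(G_i,\epsilon_i)$, where $\epsilon_i$ is Bernoulli with mean
$\lambda/(mN_*)$ and independent of $G_i$. With further independent standard normal variables $G_\bj'$, let
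\[
h_\bj=\sqrt{\frac\rho m}\sum_{i\in\bj}G_i+s_\bj G'_\bj,\qquad
s_\bj^2=1-\rho-\frac\lambda v+\frac{N_*}v\sum_{i\in\bj}\epsilon_i\ \ge0 .
\]
Then $\sigma_h=1$ and $g(X_1)=\sqrt{\rho/m}\,G_1$. Moreover,
\[
\E\Big(\sum_{i\in\bj}\epsilon_i\Big)^{q/2}\le\E\Big(\sum_{i\in\bj}\epsilon_i\Big)^2\le\frac{\lambda_0}{N_*}
=\Big(\frac v{N_*}\Big)^{q/2}.
\]
So $\|s_\bj\|_q\le2$ and $\|h\|_q\le3\|G\|_3<5$.

Let $l_\bj\equiv(N\tau)^{-1}\sqrt{\rho/m}\sum_{i\in\bj}G_i$ and $x_\bj\equiv t^2vs_\bj^2/(2N)$. Then
$\chi(t)=\E\prod_\bj(1-p+pe^{\ii tl_\bj-x_\bj})$. Each factor differs from
$(1-p+pe^{\ii tl_\bj})(1-p+pe^{-x_\bj})$ by at most $p|l_\bj|x_\bj$, and all factors have modulus at most one. Hence
\begin{equation}\label{eq:factor}
\chi(t)=\chi_1(t)\,Q_\lambda+O\Big(\frac1{N\tau}\Big),\qquad Q_\lambda\equiv\E\prod_\bj(1-p+pe^{-x_\bj}).
\end{equation}
Here $\chi_1$ is the characteristic function of $\sum Z_\bj l_\bj$. That variable is symmetric, does not depend on
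$\lambda$, and has variance $u+(1-p)\rho v\le1$. So $1/2\le\chi_1(t)\le1$.

Put $y\equiv t^2v(1-\rho)/2=N\E x_\bj\le1/2$. For $\lambda=0$,
\[
Q_0\le\exp\big(-N(1-e^{-y/N})\big)\le e^{-y}+C/N .
\]
We claim that $Q_\lambda\ge e^{-y}(1+c\lambda)$ for $\lambda=\lambda_0/2$. Write $1-p+pe^{-x}=e^{-px+\vartheta(x)}$. Then
$\vartheta(0)=0$ and $\vartheta'(x)\ge p(1-p)(1-e^{-x})$ for $x\ge0$.
\begin{itemize}
\item Let $N\ge K$. Then $J\equiv\sum_{i\le n}\epsilon_i$ has mean $\lambda\le1/2$, and
$p\sum_\bj x_\bj=y+t^2(J-\lambda)/2$. The function $e^{-x}-1+x$ is non-negative, and it is at least $c$ for $x\ge1/16$. Since
$\vartheta\ge0$,
\[
Q_\lambda\ge e^{-y}\,\E e^{-t^2(J-\lambda)/2}\ge e^{-y}(1+cP(J\ge1)),\qquad P(J\ge1)\ge\lambda/2 .
\]
\item Let $N<K$. Then $p\le1/K\le1/2$. We have $x_\bj\ge1/8$ whenever $\sum_{i\in\bj}\epsilon_i\ge1$, which has
probability at least $\lambda/(2N)$. By Jensen's inequality,
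$Q_\lambda\ge\exp(-y+M\,\E\vartheta(x_\bj))\ge e^{-y+c\lambda}$.
\end{itemize}
This proves the claim. Subtracting \eqref{eq:transfer} for the two values of $\lambda$, and using \eqref{eq:factor} and
\eqref{eq:lattice}, we obtain \eqref{eq:spike}.

\subsection{A quadratic kernel}

Let $X_i=G_i$ and
\[
h=\sqrt{\frac\rho m}\sum_{i\le m}G_i+\sqrt{1-\rho}\,\binom m2^{-1/2}\sum_{i<l\le m}G_iG_l .
\]
A Gaussian polynomial of degree two satisfies $\|h\|_4\le3\|h\|_2$ \cite[Ch.~5]{J97}, so $h$ is in the class.
The variables $G=n^{-1/2}\sum_{i\le n}G_i$ and $Q=\sum_{i\le n}G_i^2-G^2$ are independent, and $Q$ is
chi-squared with $n-1$ degrees of freedom. A direct computation gives
\[
\frac{U[h]}\tau=\sqrt u\,G+b\Big(G^2-\frac Q{n-1}\Big),\qquad
b\equiv r\sqrt{\frac{(1-\rho)(m-1)}{2m}}\asymp r .
\]
Take $S$ and $V$ as before, with $k=h/\tau$. Lindeberg's argument, applied given $\cX$, and \eqref{eq:B} show that
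\[
\E\big|\E[e^{\ii tS}\mid\cX]-e^{-t^2V/2}\big|\lesssim\frac{N\E|h|^3}{(N\tau)^3}\lesssim\frac1{N\tau},\qquad
\E|V-(1-p)v|\lesssim\frac v{\sqrt K}.
\]
By \eqref{eq:transfer} and \eqref{eq:lattice}, therefore,
\begin{equation}\label{eq:star}
\Big|\int\big(\chi_*(t)-e^{-t^2/2}\big)\varrho(t)\,dt\Big|\lesssim D+\frac v{\sqrt K},
\end{equation}
where $\chi_*(t)\equiv e^{-(1-p)vt^2/2}\,\E e^{\ii tU[h]/\tau}$. Explicitly,
\[
\chi_*(t)=\exp\Big(-\frac{(1-p)vt^2}2-\frac{ut^2}{2(1-2\ii bt)}\Big)(1-2\ii bt)^{-1/2}
\Big(1+\frac{2\ii bt}{n-1}\Big)^{-(n-1)/2}.
\]

If $b>3$, then $|\chi_*(t)|\le10^{-1/4}<e^{-1/2}$. If $b\le3$, then $|\chi_*(t)|\gtrsim1$ and
$\chi_*(t)=|\chi_*(t)|e^{-\ii\alpha}$, with
\[
\alpha=\frac12\int_0^{2bt}\Big(\frac1{1+s^2/(n-1)^2}-\frac1{1+s^2}\Big)ds+\frac{ubt^3}{1+4b^2t^2}.
\]
As $n\ge4$, we have $b^3+ub\lesssim\alpha\le3-\frac12\arctan6+\frac14<2.6$. So $-\Im\chi_*(t)\gtrsim b^3+ub$. In both cases,
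\eqref{eq:star} gives
\[
1\wedge(ur+r^3)\lesssim D+v/\sqrt K .
\]
Let $\varepsilon<1/2$ be a small absolute constant. If $v\ge\varepsilon$, then
$v/\sqrt K\le\varepsilon^{-1/2}\lambda_0$, and \eqref{eq:spike} applies. If $v<\varepsilon$, then
$v/\sqrt K\le3\varepsilon(1\wedge ur)$ by \eqref{eq:floor}, and this term is absorbed by the left side. Hence
\begin{equation}\label{eq:quad}
1\wedge(ur+r^3)\lesssim D,\qquad v/\sqrt K\lesssim D .
\end{equation}
With \eqref{eq:spike}, this proves the theorem for $m=2$.

For $m\ge3$ it remains to show that $b^2\lesssim D$ when $b\le1$. Now $n\ge6$, $K\le n/3$ and $M\ge\binom n3$. So
\[
pv=r^2K^2/M\le r^2/5\le6b^2/5 .
\]
It follows that
\[
\log|\chi_*(t)|+\frac{t^2}2\le\frac{pvt^2}2-\frac14\log(1+4b^2t^2)+2ub^2t^4\le-\frac{b^2}{10}+2b^2(b^2+u).
\]
If $b^2+u\le1/40$, then $|\chi_*(t)|\le e^{-t^2/2-b^2/20}$, and \eqref{eq:star} and \eqref{eq:quad} give
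$b^2\lesssim D$. Otherwise $b^2\le40(b^3+ub)\lesssim D$ by \eqref{eq:quad}.\qed

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:rate} is a worst-case statement, and its examples depend on $n$ and $N$. A particular kernel
may do better. Theorem~\ref{thm:main} holds for every value of $\rho=m\sigma_g^2/\sigma_h^2$, but we have proved it
sharp only for $\rho\le1/2$. Some restriction is needed: for $\rho=1$ and $N=M$, the statistic is a sum of $n$
independent terms, and the rate is $n^{-1/2}$ whatever $m$ is. The bounds in \cite{PCM,L26} contain a factor
$(1/\rho-1)^{1/2}$, and they can be smaller than ours for nearly linear kernels. We have not determined the exact rate as
$\rho\to1$. Nor have we treated the Studentized statistic, in which $\tau$ is estimated from the sampled kernel
values.

\appendix

\section{Proof of Lemma~\ref{lem:proj}, the bound on H\'ajek projections}\label{app:tech}

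We first show that a sum of bounded variables with a small variance rarely exceeds a constant.

\begin{lemma}[Overshoot of a sum]\label{lem:over}
Let $\zeta_i$ be finitely many independent centered complex variables with $|\zeta_i|\le2$. Put $Q=\sum\zeta_i$ and
$s=\sum\E|\zeta_i|^2$. Then $\|(|Q|-3)_+\|_2\le s$.
\end{lemma}

\begin{proof}
Write $|Q|^2=Q_1+Q_2$, where $Q_1=\sum|\zeta_i|^2$ and $Q_2=2\sum_{i<l}\Re(\zeta_i\overline{\zeta_l})$. The summands of $Q_2$
are orthogonal, so $\E Q_2^2\le2s^2$. The variable $Q_3=\sum_{i\ne l}|\zeta_i|^2|\zeta_l|^2$ satisfies $\E Q_3\le s^2$ and
$Q_3\ge Q_1(Q_1-4)$. Therefore
\[
(|Q|-3)_+^2\le(|Q|^2-9)_+\le(Q_1-4)_++(Q_2-5)_+\le\frac{Q_3}4+\frac{Q_2^2}{20}.
\]
The right side has mean at most $s^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $\eta_i=(w_1(X_i)-\E w)/K$, $\Gamma=n\E\psi_1(\eta_1)$ and $\Gamma_0=K\E\psi_1(w/K)$. Censor the complex conjugate of
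$\eta_i$ to the unit disc, by setting
\[
b_i\equiv\frac{\overline{\eta_i}}{1\vee|\eta_i|},\qquad Q\equiv\sum_{i\le m}(b_i-\E b_i).
\]
Then $\eta_ib_i=\psi_1(\eta_i)$ and $|b_i|^2\le1\wedge\psi_1(\eta_i)$. By symmetry,
\[
\E[wQ]=mK\,\E[\eta_1b_1]=\Gamma,\qquad\E|Q|^2\le\Gamma/K .
\]
Split $|Q|=(|Q|\wedge3)+(|Q|-3)_+$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:over} and $\|w\|_2\le K/2$,
\begin{align*}
\Gamma&\le3\,\E[|w|\one(|w|>K)]+\|w\one(|w|\le K)\|_2\,\|Q\|_2+\|w\|_2\,\Gamma/K\\
&\le3\Gamma_0+\sqrt{\Gamma_0\Gamma}+\Gamma/2 .
\end{align*}
Since $\sqrt{\Gamma_0\Gamma}\le\Gamma_0+\Gamma/4$, we get $\Gamma\le16\Gamma_0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:derand}, the removal of the extra randomness}\label{app:derand}

Enlarge each observation to $(X_i,J_i,T_i)$. Here $J_i$ is uniform on $[s]$, $T_i$ is uniform on $[0,1)$, and all
coordinates are independent. A \emph{table} $\pi$ assigns a number in $[0,1)$ to each multiset of $m$ elements of
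$[s]$. Each table defines an ordinary symmetric kernel of the enlarged observations, through the substitution
\[
\omega_\bj=\pi\big((J_i)_{i\in\bj}\big)+\sum_{i\in\bj}T_i\pmod1 .
\]
Since $m\ge2$, the variable $\omega_{[m]}$ is uniform and independent of $(X_1,\dots,X_m,J_1,T_1)$. So, for every table, the new kernel
has the same law and the same first projection as the random kernel.

Now draw the entries of the table independently and uniformly. Given that $J_1,\dots,J_n$ are distinct, the
$\omega_\bj$ are independent, uniform and independent of $\cX$. Hence the law of the random-kernel statistic is within
$n^2/s$, in total variation, of a mixture of the laws given by fixed tables. The Kolmogorov distance to $\Phi$ is convex in
the law, and we let $s\to\infty$.\qed

\end{document}
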